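# A short proof of a polynomial kernel for Chordal Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Lokshtanov, Misra, Saurabh and Zehavi proved that Chordal Vertex Deletion has a kernel of size $O(k^{12}\log^{10}k)$. We give a short, self-contained proof of a stronger bound: $O(k^7)$ vertices and $O(k^{12})$ edges. The algorithm consists of three reduction rules and uses no approximation algorithm.

## 1. Introduction

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. Given a graph $G$ and an integer $k$, Chordal Vertex Deletion (CVD) asks whether $G$ has a *solution*, that is, a set of at most $k$ vertices meeting every hole.

**Previous results.** Marx [9] showed that CVD is fixed-parameter tractable. Jansen and Pilipczuk [8] found the first polynomial kernel, with $O(k^{161}\log^{58}k)$ vertices, and asked whether $O(k^{10})$ is possible. Agrawal, Lokshtanov, Misra, Saurabh and Zehavi [1] reduced the number of vertices to $O(k^{12}\log^{10}k)$. To our knowledge, these are the only two known kernels (see also the recent account in [10]).

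**Theorem.** *There is a deterministic polynomial-time algorithm that turns an instance $(G,k)$ of CVD into an equivalent instance $(G',k')$, with $k'\le k$, in which $G'$ has $O(k^7)$ vertices and $O(k^{12})$ edges.*

The output takes $O(k^{12}\log k)$ bits. So the main theorem of [1] follows whether size is measured in vertices, edges or bits. For the number of vertices, the theorem also answers the question of [8].

**What is new.** Both earlier kernels first compute an approximate solution and then reduce the graph around it. The proof in [1] uses:

- an $O(\log^2 n)$-approximation algorithm [2] and the parameterized algorithm of [3];
- the redundant solutions of [8] and the expansion lemma;
- an adaptation of Marx's clique reduction [9];
- two kinds of annotated edges, a family of minimum cuts, and a second run of the whole kernelization.

We use none of these. Our rules are stated directly on $G$, and each deletes a vertex or contracts an edge. A solution and a clique tree appear only in the analysis, so we can work with a solution of size at most $k$. A single deletion rule replaces the separate procedures for reducing degrees, components and cliques.

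**Borrowed ideas.** Cutting a clique tree into uniform paths comes from [8, 1]. From [1] we take the idea of bounding the number of leaves through independent sets of neighbours, and the three-way classification in Lemma 5, whose induced-path argument we reprove. Deleting a vertex that has $k+1$ substitutes goes back to [9]. Linear programs with one undeletable vertex were used for Feedback Vertex Set in [11, 7]. Stopping paths at weight $1/2$ is familiar from multiway cut [4].

**Tools.** Besides Menger's theorem, we use two classical results.

- *Clique trees* [5]. The maximal cliques, or *bags*, of a nonempty chordal graph can be arranged as the nodes of a tree $T$ so that the bags containing any vertex $v$ form a subtree $T_v$.
- *The ellipsoid method* [6]. A linear program with coefficients in $\{0,\pm1\}$ and a polynomial-time separation algorithm can be solved exactly in polynomial time.

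We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods in $G$. We identify paths and holes with their vertex sets, and write $f(Y)=\sum_{y\in Y}f(y)$.

**Fact.** *If an edge lies on a cycle but in no triangle, then the graph has a hole.* Indeed, a shortest cycle through that edge is a hole.

## 2. The three rules

A *cover* of a graph is a nonnegative weighting $f$ of its vertices with $f(C)\ge1$ for every hole $C$. A vertex set $Y$ is *forced* in the graph if no cover of total weight at most $k$ vanishes on $Y$. The indicator function of a solution is a cover, so **every solution meets every forced set**.

We can find a lightest hole in polynomial time. For each induced path $pvq$, find a lightest $p$–$q$ path with interior outside $N[v]$, shortcut its chords, and add $v$. By the ellipsoid method, we can therefore test in polynomial time whether a set is forced.

A rule is *safe* if it produces an equivalent instance. The first rule is clearly safe.

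> **Rule 1.** If $\{x\}$ is forced in $G$, delete $x$ and decrease $k$ by one.

Let $pvq$ be an induced path. A vertex $z\notin N[v]$ is a *guard* for $pvq$ if

- **(a)** $\{p,q,z\}$ is forced in $G-v$, or
- **(b)** $G-v$ has $k+1$ internally disjoint $p$–$q$ paths whose interiors avoid $N[z]$.

A hole with consecutive vertices $p,v,q$ is *critical for $v$* if it contains no guard for $pvq$.

> **Rule 2.** If no hole is critical for $v$, delete $v$.

Guards can be found by linear programming and maximum flow. A critical hole containing $pvq$ exists exactly when some $p$–$q$ path has its interior outside $N[v]$ and free of guards. So Rule 2 can be tested in polynomial time.

**Lemma 1.** *Rule 2 is safe.*

*Proof.* It suffices to show that a solution $S$ of $G-v$ is a solution of $G$. Suppose $C$ is a hole of $G-S$. Then $C$ contains $v$, say with neighbours $p,q$, and it contains a guard $z$ for $pvq$.

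Since $S$ misses $\{p,q,z\}$, condition (a) fails. So (b) holds, and one of its paths, $Q$, avoids $S$. In the graph induced by $(C-v)\cup Q$, the vertex $z$ has exactly two neighbours. They are nonadjacent and are joined by a path avoiding $z$. By the Fact, $G-v-S$ has a hole, a contradiction. ∎

The last rule generalizes the contraction of an edge in a long path of degree-two vertices. For an edge $uv$, let $M=N[u]\cup N[v]$. Given vertices $s,t\notin M$, put

$$A=M\cap N(s)\cap N(t),\qquad W=M\setminus A,$$
$$L=W\cap N(s),\qquad K=W\cap N[u]\cap N[v],\qquad R=W\cap N(t).$$

Then $L\cap R=\emptyset$ and $u,v\in W\setminus(L\cup R)$. One should picture $W$ as a tube with ends $L,R$ and middle $K$.

> **Rule 3.** Contract $uv$ if, for some $s,t\notin M$, the following hold.
>
> **(R1)** Every vertex of $A$ is adjacent to all of $W$, and every nonadjacent pair in $A$ is forced in $G-u-v$.
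>
> **(R2)** $G[W]$ is chordal, the sets $L,K,R$ are cliques, $L\subseteq N(u)$, and $R\subseteq N(v)$.
>
> **(R3)** For every $y\notin M$, the set $N(y)\cap W$ is contained in $L$ or contained in $R$.

We test the rule in polynomial time by trying all $u,v,s,t$.

**Lemma 2.** *Rule 3 is safe.*

*Proof.* Let $G'$ be the contracted graph, $w$ the new vertex, and $W'$ the image of $W$. A hole of $G'$ through $w$ becomes a hole of $G$ when $w$ is replaced by $u$, by $v$, or by both. So the image of a solution of $G$ is a solution of $G'$.

Conversely, let $S'$ be a solution of $G'$. Then $S=S'\setminus\{w\}$ is a solution of $G-u-v$, so $A\setminus S$ is a clique by (R1).

Consider any hole $C$ of $G-S$. It contains $u$ or $v$, and hence three consecutive vertices in $M$. A vertex of $A\setminus S$ is adjacent to all other vertices of $M\setminus S$, so $C$ avoids $A$. Also $C\not\subseteq W$, by (R2).

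By (R3), every component of $C[W]$ is therefore a path with its ends in $L\cup R$. The component $P$ containing $u$ or $v$ has at least three vertices. Its ends are nonadjacent, so they are some $l\in L$ and $r\in R$. There is no other component, because its ends would be adjacent to $l$ or $r$. Thus $C-P$ lies outside $M$. We claim:

$$G'[W'\setminus S']\text{ has no path from } l \text{ to } r.\tag{1}$$

Otherwise, take an induced such path $Q$, and an edge $ab$ of $Q$ with $a\in L$ and $b\notin L$. This edge lies on the cycle formed by $Q$ and $C-P$. No vertex of $Q$ is adjacent to both $a$ and $b$, and by (R3) no vertex of $C-P$ is either. The Fact gives a hole in $G'-S'$, which is impossible. This proves (1).

If $w\notin S'$, the image of $P$ contradicts (1). So $G-S$ has no hole, and $S$ is a solution of $G$.

If $w\in S'$, we show that $S\cup\{u\}$ or $S\cup\{v\}$ is a solution. Otherwise $G-S$ has a hole $C_1$ containing $u$ but not $v$, and a hole $C_2$ containing $v$ but not $u$. Let $P_i$ be the path $C_i[W]$, directed from $l_i\in L$ to $r_i\in R$.

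The part $P_1'$ of $P_1$ after $u$ starts in $N(u)$ and ends in $N(v)$. It meets $K$, because an edge of $G[W]$ between $N(u)\setminus N[v]$ and $N(v)\setminus N[u]$ would form a hole with $uv$. Likewise, the part $P_2'$ of $P_2$ before $v$ meets $K$. Since $L$ and $K$ are cliques, the set $\{l_1\}\cup P_2'\cup P_1'$ is connected. It contains $l_1,r_1$ and avoids $S\cup\{u,v\}$. This contradicts (1) for $C_1$. ∎

**The algorithm** applies the rules as long as possible. Each application removes a vertex, so this takes polynomial time. If $k$ is ever $0$, we test chordality and output a trivial instance. The rest of the paper proves the following.

**Proposition.** *There is an absolute constant $c$ such that every yes-instance with $k\ge1$ to which no rule applies has at most $ck^7$ vertices and at most $ck^{12}$ edges.*

The Theorem follows: output the reduced instance if it satisfies these bounds, and a trivial no-instance otherwise.

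## 3. A degree bound

Fix an instance as in the Proposition, and put $\kappa=k+1$. Since Rule 1 does not apply, for every vertex $x$ there is a cover $f_x$ of weight at most $k$ with $f_x(x)=0$.

Since Rule 2 does not apply, we can fix a critical hole $C_v$ for every vertex $v$. Let $p_v,q_v$ be the neighbours of $v$ on $C_v$. For every $z\in C_v\setminus N[v]$, the following hold.

- **(C1)** Some cover of $G$ of weight at most $\kappa$ vanishes on $\{p_v,q_v,z\}$. Indeed, (a) fails, and a cover of $G-v$ extends to $G$ by giving $v$ weight $1$.
- **(C2)** $G-v$ has at most $k$ internally disjoint $p_v$–$q_v$ paths with interiors outside $N[z]$. In particular, apart from $v$, the vertices $p_v,q_v$ have at most $k$ common neighbours outside $N[z]$.

Let $D(x)=\{v: x\in\{p_v,q_v\}\}$.

**Lemma 3.** *For every vertex $x$, we have $|D(x)|=O(k^3)$, and every independent subset of $D(x)$ has size $O(k^2)$.*

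*Proof.* Name the neighbours so that $p_v=x$ for all $v\in D(x)$. Then $C_v-x$ is an induced path $v,q_v,\dots$, and $x$ is adjacent only to its two ends. Call its initial subpaths the *prefixes* of $v$. Call distinct $u,v\in D(x)$ *apart* if $uv$ is not an edge, or if neither $uq_v$ nor $vq_u$ is an edge.

**Claim.** *If $u,v$ are apart and have intersecting prefixes $Q_u,Q_v$, then $Q_u\cup Q_v\cup\{x\}$ contains a hole.*

This is clear if one prefix is the whole path. Otherwise $u$ is the only neighbour of $x$ in $Q_u$, and $v$ is the only one in $Q_v$. So $u\notin Q_v$ and $v\notin Q_u$, and the union of the prefixes contains a $u$–$v$ path of length at least two. If $uv$ is not an edge, apply the Fact to the edge $xu$. If it is, apply the Fact to $uv$ in $G[Q_u\cup Q_v]$, where a common neighbour of $u$ and $v$ would have to be $q_u$ or $q_v$. This proves the Claim.

Let $P_v$ be the shortest prefix of $v$ with $f_x(P_v)\ge\frac12$. Let $D_z=\{v\in D(x): z\in P_v-v\}$. For every $D'\subseteq D(x)$, double counting gives

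$$\tfrac12|D'|\le\sum_{v\in D'}f_x(P_v)\le k\bigl(1+\max_z|D'\cap D_z|\bigr).$$

It therefore suffices to show that each $D_z$ has size $O(k^2)$ and that its independent subsets have size $O(k)$. Fix $z$ with $D_z\neq\emptyset$. By (C1), applied to any member of $D_z$, some cover $g$ of weight at most $\kappa$ vanishes on $x$ and $z$.

*At most $2\kappa$ members of $D_z$ are pairwise apart.* For $v\in D_z$, let $Q_v$ be the part of $P_v$ strictly before $z$, so that $f_x(Q_v)<\frac12$. Let $u,v\in D_z$ be apart. Then $Q_u,Q_v$ are disjoint, since otherwise the Claim gives a hole of $f_x$-weight less than $1$. The prefixes $Q_u\cup\{z\}$ and $Q_v\cup\{z\}$ do intersect, so the Claim gives $g(Q_u)+g(Q_v)\ge1$. Hence $r\ge2$ pairwise apart vertices give disjoint sets of total $g$-weight at least $r/2$, and $r\le2\kappa$. In particular, independent subsets of $D_z$ have size at most $2\kappa$.

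*At most $2\kappa(2k+1)$ members $v$ of $D_z$ have $q_v\ne z$.* These vertices lie in $N(x)\setminus N[z]$. By (C2), each $q_v$ is adjacent to at most $k$ of them other than $v$. Form a graph on them by joining the pairs that are not apart. Every subgraph has average degree at most $2k$, so this graph is $(2k+1)$-colourable. Each colour class has at most $2\kappa$ vertices, by the previous paragraph.

*At most $\kappa(\kappa+1)$ members $v$ of $D_z$ have $q_v=z$.* Let $y\notin\{x,z\}$. If $y\in C_v$ for such a vertex $v\ne y$, then $v$ is a common neighbour of $x$ and $z$ outside $N[y]$. So, by (C2), $y$ lies on $C_v$ for at most $\kappa+1$ of these vertices $v$. Summing the inequalities $g(C_v)\ge1$ gives the bound. ∎

## 4. The clique tree

Fix a solution $X$. We may assume that $H=G-X$ is nonempty. Let $T$ be a clique tree of $H$, and put $Z=\bigcup_{x\in X}D(x)$. By Lemma 3, $|Z|=O(k^4)$. For $v\in V(H)\setminus Z$, both $p_v$ and $q_v$ lie in $H$.

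For an edge $e$ of $T$, let $I_e$ be the intersection of its two bags. Call $e$ *$z$-thin* if $|I_e\setminus N[z]|\le\kappa$.

**Lemma 4.** *If $v\in V(H)\setminus Z$ and $z\in C_v\setminus N[v]$, then $v\in I_e$ for some $z$-thin edge $e$.*

*Proof.* By (C2) and Menger's theorem, there is a set $Y$ of at most $k$ vertices such that every $p_v$–$q_v$ path has an interior vertex in $Y\cup\{v\}\cup N[z]$. Consider the shortest path in $T$ between the disjoint subtrees $T_{p_v}$ and $T_{q_v}$. Each of its edges $e$ has $v\in I_e$. If each of these sets $I_e$ had a vertex outside $Y\cup\{v\}\cup N[z]$, those vertices would connect $p_v$ to $q_v$, a contradiction. So one of the edges is $z$-thin. ∎

A vertex of $H$ is *private* if it lies in only one bag. Its neighbourhood in $H$ is then a clique, so it belongs to $Z$. Private vertices of different bags are nonadjacent. By Lemma 3, only $O(k^3)$ bags contain a private vertex. Every leaf bag contains one, so

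$$T\text{ has }O(k^3)\text{ leaves.}\tag{2}$$

Call a bag *ordinary* if it has degree two in $T$ and contains no private vertex. By the above, only $O(k^3)$ bags are not ordinary, and their degrees sum to $O(k^3)$.

Let $\sigma=B_0B_1\dots B_m$ be a path in $T$, and put $V_\sigma=\bigcup_i B_i$. At the edge $B_{i-1}B_i$, the vertices of $B_{i-1}\setminus B_i$ *leave* and those of $B_i\setminus B_{i-1}$ *enter*. Both sets are nonempty, because bags are maximal cliques. Each vertex enters at most once and leaves at most once.

A vertex is *active* on $\sigma$ if it enters or leaves, that is, if it lies in $V_\sigma\setminus(B_0\cap B_m)$. A vertex $y\notin V_\sigma$ is

- *left* if $N(y)\cap V_\sigma\subseteq B_0$, that is, no neighbour of $y$ enters;
- *right* if $N(y)\cap V_\sigma\subseteq B_m$, that is, no neighbour of $y$ leaves;
- *full* if it is adjacent to all active vertices.

Each of these properties passes to subpaths. If all bags of $\sigma$ are ordinary, then every $y\in V(H)\setminus V_\sigma$ is left or right, because $T_y$ lies beyond one end of $\sigma$.

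A *segment* is either a single bag, or a path of ordinary bags for which every $x\in X$ is left, right or full.

**Lemma 5.** *One can delete $O(k^5)$ edges from $T$ so that every remaining component is a segment.*

*Proof.* Delete the $O(k^3)$ edges incident with non-ordinary bags. This leaves $O(k^3)$ paths of ordinary bags. For each such path and each $x\in X$, we find $O(k)$ edges whose deletion makes $x$ left, right or full on every piece. Deleting all these edges proves the lemma.

Give each edge of the path the total $f_x$-weight of the vertices entering or leaving there. These weights sum to at most $2k$. By greedily deleting at most $2k$ edges, we obtain pieces of weight less than $1$. On each piece, $x$ and the active vertices have total $f_x$-weight less than $1$, so they induce a chordal graph.

Let $\tau=B_0\dots B_m$ be a piece on which $x$ is neither left nor right. Delete the first edge $B_iB_{i+1}$ at which a neighbour $a$ of $x$ leaves, and the last edge $B_{j-1}B_j$ at which a neighbour $b$ of $x$ enters. Then $x$ is right on pieces within $B_0\dots B_i$, and left on pieces within $B_j\dots B_m$. The only other possible piece is $B_{i+1}\dots B_{j-1}$. We show that $x$ is full on it.

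Let $w$ be active on this piece, and let $B_c,\dots,B_d$ be the bags among $B_i,\dots,B_j$ that contain $w$. Since $w$ is not private, $c<d$. Choose

$$a_h\in B_h\setminus B_{h+1}\quad(i\le h\le c),\qquad b_h\in B_h\setminus B_{h-1}\quad(d\le h\le j),$$

with $a_i=a$ and $b_j=b$. The bags are ordinary, so $a_h\in B_{h-1}$ for $h>i$, and $b_h\in B_{h+1}$ for $h<j$. Hence $a_i\dots a_c\,w\,b_d\dots b_j$ is a path of vertices active on $\tau$.

No $a_h$ is adjacent to any $b_{h'}$, since their subtrees lie on opposite sides of the edge $B_cB_{c+1}$. So these vertices contain an induced $a$–$b$ path through $w$. Both ends of this path are adjacent to $x$. If $w$ were not, then $x$ and a subpath would form a hole, contrary to the chordality noted above. ∎

## 5. Counting

A vertex is *short* in a segment $\sigma=B_0\dots B_m$ if it lies in $V_\sigma\setminus(B_0\cup B_m)$.

**Lemma 6.** *A segment has at most $\kappa(2\kappa+2)$ short vertices outside $Z$.*

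*Proof.* Let $U$ be the set of these vertices, and suppose $|U|>\kappa(2\kappa+2)$. We show that Rule 3 applies. Write $I_i=B_{i-1}\cap B_i$, and let $F$ be the set of full vertices of $X$. Every vertex outside $V_\sigma\cup F$ is left or right, and so has no short neighbour.

**Step 1.** *Each $y\in U$ lies in some $I_i$ with $|I_i\setminus B_0|\le\kappa$, and in some $I_j$ with $|I_j\setminus B_m|\le\kappa$.*

Since $y\notin Z$, we have $p_y,q_y\in V_\sigma$. All vertices of $F$ are adjacent to $y$, so $C_y$ avoids $F$. As $C_y$ meets $X$, the component of $C_y[V_\sigma]$ containing $y$ is a path with nonadjacent ends.

Consider the vertex of $C_y$ just beyond each end. They cannot both be left or both be right, because $B_0$ and $B_m$ are cliques. So one is left and the other is right, and neither is adjacent to $y$. Apply Lemma 4 to each of them. The resulting edges lie on $\sigma$, because $y$ is short.

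**Step 2.** *We have $m\ge2k+5$, and some bag $B_h$ is the last bag of a short vertex $u$ and the first bag of a short vertex $v\neq u$.*

List, in order, the sets $I_j$ with $|I_j\setminus B_m|\le\kappa$. Each contains at most $\kappa$ short vertices, so some $y\in U$ lies in none of the first $2\kappa+2$ of them. By Step 1, it lies in a later one. The sets $I_i$ containing $y$ are consecutive, so they all come after those first $2\kappa+2$. Using Step 1 again, we obtain indices $j\ge1$ and $i\ge j+2\kappa+2$ with

$$|I_j\setminus B_m|\le\kappa\qquad\text{and}\qquad|I_i\setminus B_0|\le\kappa.$$

In particular, $m\ge 2\kappa+3=2k+5$.

Consider the more than $2\kappa$ bags $B_j,\dots,B_{i-1}$. At most $\kappa$ of them are the last bag on $\sigma$ of a vertex of $B_0$, since such a vertex lies in $I_j\setminus B_m$. At most $\kappa$ of them are the first bag on $\sigma$ of a vertex of $B_m$, since such a vertex lies in $I_i\setminus B_0$. Let $B_h$ be one of neither kind. Choose $u\in B_h\setminus B_{h+1}$ and $v\in B_h\setminus B_{h-1}$. Both are short, and $u\ne v$ because $B_h$ has no private vertex.

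**Step 3.** *Rule 3 applies to $uv$.*

Let $B_a$ be the first bag of $u$ and $B_b$ the last bag of $v$, so that $0<a\le h\le b<m$. Choose $s\in B_{a-1}\setminus B_a$ and $t\in B_{b+1}\setminus B_b$. Both are active, and hence adjacent to all of $F$. The sets in Rule 3 are

$$M=F\cup B_a\cup\dots\cup B_b,\qquad A=F\cup(I_a\cap I_{b+1}),$$
$$L=I_a\setminus A,\qquad K=B_h\setminus A,\qquad R=I_{b+1}\setminus A.$$

Condition (R2) holds because $W\subseteq V(H)$ and bags are cliques. Every vertex outside $M$ is left or right for the path $B_a\dots B_b$. More precisely, such a vertex of $H$ has its subtree on one side of this path, and such a vertex of $X$ is left or right for $\sigma$. In both cases, its neighbours in $W$ all lie in $I_a$ or all lie in $I_{b+1}$. This is (R3).

For (R1), note that $B_0\cap B_m\subseteq A$, so all vertices of $W$ are active. Also, $I_a\cap I_{b+1}$ is contained in each of $B_a,\dots,B_b$. Hence every vertex of $A$ is adjacent to all of $W$.

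Finally, let $x,x'\in A$ be nonadjacent. One of them lies in $F$, so the other is not active and lies in $F\cup(B_0\cap B_m)$. Thus both are adjacent to all active vertices. At each of the $m$ edges of $\sigma$, choose one leaving and one entering vertex. Each such pair is nonadjacent, and so forms a hole with $x,x'$.

Every vertex lies in at most two of these pairs, so at least $m-4\ge2k+1$ pairs avoid $u$ and $v$. A cover of $G-u-v$ vanishing on $x,x'$ gives each of those pairs weight at least $1$. Its total weight is therefore at least $(2k+1)/2>k$. So $\{x,x'\}$ is forced in $G-u-v$, and (R1) holds.

This contradicts the assumption that no rule applies. ∎

**Proof of the Proposition.** For each $v\in V(H)\setminus Z$, choose $z(v)\in C_v\cap X$. Since $v\notin Z$, we have $z(v)\notin N[v]$. By Lemma 4, we can choose a $z(v)$-thin edge $e(v)$ with $v\in I_{e(v)}$. We use the following observation.

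> $(*)$ If $\pi$ is a path of $T$ starting at a bag $B$, then at most $k\kappa$ vertices $v\in B\setminus Z$ have $e(v)$ on $\pi$.

Indeed, fix $z\in X$. Every such $v$ with $z(v)=z$ lies in $I_e\setminus N[z]$, where $e$ is the first $z$-thin edge of $\pi$. So there are at most $\kappa$ of them for each $z$.

*Vertices.* Cut $T$ into $O(k^5)$ segments by Lemma 5. Every $v\in V(H)\setminus Z$ is of one of three kinds.

1. The edge $e(v)$ was deleted. By $(*)$, there are at most $k\kappa$ such vertices per deleted edge.
2. The edge $e(v)$ lies in a segment, and $v$ lies in an end bag of that segment. By $(*)$, there are at most $2k\kappa$ such vertices per segment.
3. The vertex $v$ is short in the segment containing $e(v)$. By Lemma 6, there are $O(k^2)$ such vertices per segment.

Hence $|V(G)|\le|X|+|Z|+O(k^5)\cdot O(k^2)=O(k^7)$.

*Edges.* By (2), for any bag $B$, the tree $T$ is covered by $O(k^3)$ paths starting at $B$. So $(*)$ gives $|B|\le|Z|+O(k^3)\cdot k\kappa=O(k^5)$. Root $T$ anywhere. Every edge of $H$ lies in the highest bag of one of its two ends, so $H$ has $O(k^5)\cdot|V(H)|$ edges. At most $k|V(G)|$ further edges meet $X$. Hence $|E(G)|=O(k^{12})$. ∎

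This completes the proof of the Theorem.
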